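\documentclass[aps,prl,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Symmetry-Free Time-Crystalline Corner Qubits with Optimal Lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a clean, interacting spin lattice can hold a time-crystalline qubit at each corner without any microscopic symmetry. The drive is a nearest-neighbor Ising pulse whose axis advances by an irrational angle in every cycle. It generates two emergent symmetries that act only on the corners, so the protection does not depend on the state of the bulk. Under any local perturbation of small strength $\lambda$ that shares the two frequencies of the drive, the whole corner spin keeps its subharmonic motion, with error $O(\lambda)$, for $\exp(c\lambda^{-1/2})$ cycles. This holds for every initial state and in every dimension. With a periodic drive, one spin component survives for $\exp(c/\lambda)$ cycles. For perturbations that may involve spectator spins, both exponents are optimal in the worst case: no quasiperiodic drive improves the first for a subharmonic qubit, and no drive at all improves the second for a local observable.
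\end{abstract}
\maketitle

A discrete time crystal responds to a drive at a rigid fraction of the driving frequency~\cite{Khemani,ElseFTC}. In a clean system this response can last throughout an exponentially long prethermal window~\cite{Abanin,ElsePre}. Prethermal order in the bulk usually needs a cold initial state. A boundary can avoid this requirement, because an approximate conservation law may forbid its decay even when the bulk is hot~\cite{Kemp17,ElseSZM,Kemp20,Jin}.

Jiang, Yuan, Jiang, Deng, and Machado~\cite{Jiang} used this idea to confine a subharmonic response to the corners of a driven cluster model (see also Ref.~\cite{Koor}). Two conjugate corner operators oscillate, so the corner stores a qubit. For arbitrary initial states they give the two sublattices different couplings $J_r,J_b$, and their perturbative and numerical analysis leads to the lifetime estimate
\begin{equation}
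\tau\sim\min\{e^{\Omega/\Omega_0},\,e^{J_r/J_b},\,e^{\min(J_r,J_b)/J_0}\}.
\label{eq:old}
\end{equation}
Here $\Omega$ is the drive frequency, $\Omega_0\gtrsim J_r$ the largest local energy, and $J_0$ the scale of the perturbation. With $\lambda\sim J_0/\Omega$, the three exponents multiply to at most $O(1/\lambda)$, so Eq.~\eqref{eq:old} never exceeds $\exp[O(\lambda^{-1/3})]$. The perturbation must also respect an exact $\mathbb Z_2$ symmetry. Those authors suggested removing the symmetry with a quasiperiodic drive, and left the stability of the resulting corner modes open.

Two symmetry-free mechanisms are already known. Kicked Ising models show period doubling of a single spin component at the ends of a chain~\cite{Mi} and at sites of odd coordination in two dimensions~\cite{Shinjo}. These modes store a classical bit. A full edge qubit was proposed by Friedman \emph{et al.}~\cite{Friedman} and observed in trapped ions~\cite{Dumitrescu}. There a two-tone drive generates a global $\mathbb Z_2\times\mathbb Z_2$ symmetry~\cite{ElseQP}, and many-body localization (MBL) keeps bulk excitations from destroying the edge. Disorder is essential to that mechanism, which makes its extension beyond one dimension uncertain.

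Here we obtain a corner qubit that needs no symmetry, disorder, dimerization, or cooling, and we determine its lifetime rigorously [Table~\ref{tab}]. We proceed in three steps. First, we give a two-body drive that protects the qubit for $\exp(c\lambda^{-1/2})$ cycles. Second, we treat periodic drives. We prove a lifetime $\exp(c/\lambda)$ for a corner bit without symmetry, and raise the exponent $1/3$ to $1/2$ in the cluster model of Ref.~\cite{Jiang} itself. Third, we show that no other drive improves the two symmetry-free exponents. Full proofs are in the Supplementary Materials.

\begin{table*}[t]
\caption{Protection of subharmonic boundary modes. The limits in the last column hold for all drives of the stated type, under worst-case perturbations that may involve spectator spins (Theorem~\ref{thm:limit}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lllllll}
Model & Drive & Stores & Requires & Initial state & Lifetime & Limit\\ \hline
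Cluster~\cite{Jiang} & periodic & qubit & $\mathbb Z_2$ symmetry & ground states & $e^{\Omega/\Omega_0}$ (estimate) & \\
Dimerized cluster~\cite{Jiang} & periodic & qubit & $\mathbb Z_2$ symmetry & any & $e^{O(\lambda^{-1/3})}$ (estimate) & \\
Disordered chain~\cite{Friedman} & quasiperiodic & qubit & MBL & any & stretched exp.\ (argued) & \\
Theorem~\ref{thm:qubit} & quasiperiodic & qubit & neither & any & $\ge e^{c\lambda^{-1/2}}$ & $e^{C\lambda^{-1/2}}$\\
Theorem~\ref{thm:periodic}(a) & periodic & bit & neither & any & $\ge e^{c/\lambda}$ & $e^{C/\lambda}$\\
Theorem~\ref{thm:periodic}(b) & periodic & qubit & $\mathbb Z_2$ symmetry & any & $\ge e^{c\lambda^{-1/2}}$ & \\
\end{tabular}
\end{ruledtabular}
\end{table*}

\textit{A corner qubit without symmetry.---}Place a spin-$1/2$ on each site of a finite connected graph of maximal degree $\Delta$. We call a site a \emph{corner} if its degree is odd. Let $\mathcal C$ be the set of corners and $L$ the smallest distance between two of them. On the checkerboard lattice of Ref.~\cite{Jiang}, bulk sites have degree four, edge sites degree two, and the geometric corners degree one. The same construction works in every dimension.

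We measure time in cycles, so that $\Omega=2\pi$. Fix an irrational $\alpha$ and an initial phase $\theta$, and put $\theta_n=\theta+2\pi\alpha n$. For $n\le t<n+1$ the drive is
\begin{equation}
H_0(t,\theta)=\frac{\pi}{2}\sum_{\langle ij\rangle}\sigma_i^{\phi_n}\sigma_j^{\phi_n},
\qquad \phi_n=\frac{\theta_n+\theta_{n+1}}{4},
\label{eq:drive}
\end{equation}
where $\sigma^\phi=\sigma^x\cos\phi+\sigma^y\sin\phi$. The shift $\theta\to\theta+2\pi$ reverses the Ising axis and leaves $H_0$ unchanged. The drive therefore has the two tones $\Omega$ and $\alpha\Omega$.

In one cycle each bond applies $-i\sigma_i^{\phi_n}\sigma_j^{\phi_n}$. These factors cancel at every site of even degree, so up to a phase the cycle equals
\begin{equation}
\prod_{v\in\mathcal C}\sigma_v^{\phi_n}=R(\theta_{n+1})\,g_x\,R(\theta_n)^\dagger,
\label{eq:cycle}
\end{equation}
with
\begin{equation}
R(\theta)=\prod_{v\in\mathcal C}e^{-i\theta\sigma_v^z/4},\qquad g_a=\prod_{v\in\mathcal C}\sigma_v^a .
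\end{equation}
A single such pulse is the charge pump familiar from Floquet topological phases~\cite{pump}. For a corner $v$, define the co-rotating spin $\Sigma^a(\theta)=R(\theta)\sigma_v^aR(\theta)^\dagger$. Each cycle multiplies its components by $(s_x,s_y,s_z)=(1,-1,-1)$. The corner thus moves at the frequencies $\Omega/2$, $\alpha\Omega/2$, and $(1+\alpha)\Omega/2$, none of which is present in the drive.

We now add a general Hermitian perturbation with the same two tones,
\begin{equation}
\begin{gathered}
V(t,\theta)=\sum_{S}\sum_{k\in\mathbb Z}V_{S,k}(t)e^{ik\theta},\\
V_{S,k}(t+1)=e^{2\pi ik\alpha}V_{S,k}(t).
\end{gathered}
\label{eq:V}
\end{equation}
Here $V_{S,k}$ acts on the connected set of sites $S$. The strength of $V$ is
\begin{equation}
\|V\|_\kappa=\max_i\sum_{S\ni i}\sum_k e^{\kappa(|S|+|k|)}\int_0^1\|V_{S,k}(t)\|\,dt
\label{eq:norm}
\end{equation}
for a fixed $\kappa>0$. Periodic perturbations are those with only $k=0$. The class includes stray fields, crosstalk, and bond-dependent errors in the pulse area and axis. Each site may also carry a finite-dimensional \emph{spectator} system, on which only $V$ acts. We assume that, for some $\gamma>0$,
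\begin{equation}
|1-e^{2\pi ik\alpha}|\ge\gamma|k|^{1-p}\qquad(k\neq0).
\label{eq:dio}
\end{equation}
The golden ratio satisfies this with $p=2$, and almost every $\alpha$ does with any $p>2$. We write $U(t)$ for the propagator of $H_0+V$, $U_0(t)$ for that of $H_0$, and
\begin{equation}
\mathcal E_p(n)=C\lambda\Big[1+n\big(e^{-c\lambda^{-1/p}}+e^{-cL}\big)\Big].
\end{equation}

\begin{theorem}\label{thm:qubit}
Assume Eq.~\eqref{eq:dio}. There are $\lambda_0,c,C>0$, depending only on $\Delta,\kappa,\gamma,p$, such that if $\|V\|_\kappa\le\lambda\le\lambda_0$, then
\begin{equation}
\big\|U(n)^\dagger\Sigma^a(\theta_n)U(n)-s_a^n\Sigma^a(\theta)\big\|\le\mathcal E_p(n)
\label{eq:main}
\end{equation}
for every corner, $a\in\{x,y,z\}$, $\theta$, and $n\ge0$. Moreover, if $O$ has norm one and acts on a set $\Gamma$ containing no corner, then $O(n)=U(n)^\dagger OU(n)$ obeys
\begin{equation}
\|O(n+1)-O(n)\|\le2(\Delta+1)|\Gamma|\lambda .
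\label{eq:bulk}
\end{equation}
\end{theorem}

For the golden ratio and $L\ge\lambda^{-1/2}$, the error stays $O(\lambda)$ for $\exp(c\lambda^{-1/2})$ cycles. Since Eq.~\eqref{eq:main} is an operator inequality, it covers every initial state, including states in which the corner is entangled with a reference.

The mechanism appears in the frame $F(t,\theta)=U_0(t,\theta)R(\theta)$. There the Hamiltonian is $W=F^\dagger VF$, and Eq.~\eqref{eq:cycle} gives
\begin{equation}
\begin{aligned}
W(t+1,\theta-2\pi\alpha)&=g_xW(t,\theta)g_x,\\
W(t,\theta+2\pi)&=g_zW(t,\theta)g_z .
\end{aligned}
\label{eq:twist}
\end{equation}
These are twisted time translations in the sense of Ref.~\cite{ElseQP}. They force the prethermal Hamiltonian $D$ to commute with $g_x$ and $g_z$. What is new in Eq.~\eqref{eq:drive} is that \emph{both generators act only on the corners}. A term of $D$ that touches a single corner must commute with both $\sigma^x_v$ and $\sigma^z_v$, so it acts trivially on that spin. The bulk may thermalize under $D$ without affecting the qubit. The global symmetry of Ref.~\cite{Friedman}, by comparison, allows couplings such as $\sigma_v^z\sigma_j^z$ between the boundary and the bulk.

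Two features identify this as a time crystal localized at the corners. First, summing Eq.~\eqref{eq:bulk} by parts bounds the Fourier amplitude of $\langle O(n)\rangle$ over $N$ cycles by $[2(\Delta+1)|\Gamma|\lambda+2/N]/|1-e^{i\omega}|$. At the three subharmonic frequencies, edge and bulk observables therefore have long-time amplitude $O(\lambda)$, while the corner amplitude is of order one. Second, the rigidity comes from the interactions. Single-spin pulses generated by $\sigma_v^{\phi_n}$ would also produce Eq.~\eqref{eq:cycle}. That generator is odd under $\theta\to\theta+2\pi$, however, so an error in its amplitude violates Eq.~\eqref{eq:twist} and accumulates.

\textit{Corner modes under a periodic drive.---}The same method applies to the two-step drives
\begin{equation}
H_0(t)=\begin{cases}\pi\sum_i\sigma_i^x,&0\le t<\tfrac12,\\[2pt] H_{\rm int},&\tfrac12\le t<1.\end{cases}
\label{eq:periodic}
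\end{equation}
On the checkerboard lattice, let $K_i=\sigma_i^x\prod_{\langle ji\rangle}\sigma_j^z$ be the cluster stabilizers. Let $N_r$ and $N_b$ be their sums over the red and blue sites other than the corners, and let $G_r,G_b$ be the spin flips of the two sublattices.

\begin{theorem}\label{thm:periodic}
Let $V$ be periodic with $\|V\|_\kappa\le\lambda\le\lambda_0$, and let $v$ be a corner. With constants depending only on the parameters listed in Theorem~\ref{thm:qubit}, the following hold.

(a) If $H_{\rm int}=\frac\pi2\sum_{\langle ij\rangle}\sigma_i^z\sigma_j^z$, then
\[
\|U(n)^\dagger\sigma_v^zU(n)-(-1)^n\sigma_v^z\|\le\mathcal E_1(n).
\]

(b) On the checkerboard lattice, let $H_{\rm int}=\pi N_r+\pi\alpha N_b$ with $\alpha$ as in Eq.~\eqref{eq:dio}, and suppose $[V(t),G_b]=0$. Then, for both $Q=\sigma_v^z$ and $Q=K_v$,
\[
\|U(n)^\dagger QU(n)-(-1)^nQ\|\le\mathcal E_p(n).
\]
\end{theorem}

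The drive in part (a) is the one for which Shinjo, Seki, and Yunoki identified charge pumping and period doubling at sites of odd coordination~\cite{Shinjo}. Two ideal cycles equal $g_z$, which becomes an emergent symmetry. Our contribution is the exponential lifetime bound for every state and every perturbation.

Part (b) concerns the cluster drive of Ref.~\cite{Jiang}, with the same symmetry and the same corner operators. We take $J_r=\Omega/2$ and $J_b=\alpha\Omega/2$ in place of the hierarchy $\Omega\gg J_r\gg J_b$. The red stabilizers then merge with the spin flip into a single involution, and only two independent frequencies remain. For the golden ratio the lifetime is at least $\exp(c\lambda^{-1/2})$ at a \emph{fixed} ratio $J_r/J_b$, so the factor $e^{J_r/J_b}$ in Eq.~\eqref{eq:old} is not an intrinsic restriction. In all three of our drives the interaction must be comparable to $\Omega$ and calibrated to within $O(\lambda)$.

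\textit{Melting of the corner modes.---}We next ask whether a better drive could protect a qubit for $\exp(c/\lambda)$ cycles, or a bit for even longer. Allow $m$ tones by taking $\theta,\alpha\in\mathbb R^{m-1}$ and $k\in\mathbb Z^{m-1}$ in Eqs.~\eqref{eq:V} and \eqref{eq:norm}. The vector $\alpha$ is now arbitrary.

A \emph{subharmonic qubit} on a connected set $\Gamma$ consists of Hermitian operators $\Sigma^{x,y,z}(\theta)$ on the spins of $\Gamma$ that obey the Pauli algebra, together with signs $s_a$ satisfying $s_xs_ys_z=1$. Each $\Sigma^a$ is a trigonometric polynomial in $\theta/2$, and is even or odd under a $2\pi$ shift of each component of $\theta$. Its \emph{lifetime} is the first $n$ at which the left side of Eq.~\eqref{eq:main} exceeds $1/3$ for some $a$. We admit instantaneous kicks in $V$ as limits of short pulses. Theorems~\ref{thm:qubit} and~\ref{thm:periodic} extend to kicks by continuity.

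\begin{theorem}\label{thm:limit}
Let the drive act on the spins in an arbitrary way, and let $0<\lambda\le1$. Suppose that the lattice has at least $C/\lambda$ sites, each carrying $\lceil6\kappa\rceil$ spectator qubits.

(a) For every subharmonic qubit there is an $m$-tone $V$ with $\|V\|_\kappa\le\lambda$ under which its lifetime is at most $\exp(C\lambda^{-1/2})$. For $m=1$ the bound improves to $C/\lambda$.

(b) Let $O_n$ be any traceless Hermitian operators on the spins of $\Gamma$ with $\operatorname{tr}O_n^2=1$, where the trace is normalized. There are a periodic $V$ with $\|V\|_\kappa\le\lambda$ and a spectator state such that, for maximally mixed spins,
\[
\langle U(n)^\dagger O_nU(n)\,O_0\rangle\le\tfrac12
\]
for some $n\le\exp(C/\lambda)$.

The constant $C$ depends only on $\kappa$ and $|\Gamma|$, and in (a) also on $\alpha$ and the functions $\Sigma^a$.
\end{theorem}

The obstruction in part (a) is arithmetic. By Dirichlet's theorem, a harmonic of order $O(M)$ brings one of the three qubit frequencies within $O(1/M)$ of resonance. A block of $O(1/M\lambda)$ spectators absorbs the remaining detuning. The resonant term may have amplitude $\exp[-O(M+1/M\lambda)]$, which is largest at $M\sim\lambda^{-1/2}$. For the drive~\eqref{eq:drive} the bulk spins can serve as the block, so Theorem~\ref{thm:qubit} with $p=2$ is sharp even without spectators. The case $m=1$ is a quantitative form of the argument in Ref.~\cite{Friedman} that periodic drives cannot protect such a qubit without symmetry. In part (b), $O(1/\lambda)$ spectators form a counter that turns a periodic perturbation into weak white noise.

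We close with the scope of these results. The drive~\eqref{eq:drive} needs only uniform two-body couplings. Since
\[
\sigma_i^{\phi_n}\sigma_j^{\phi_n}=\sigma_i^+\sigma_j^-+e^{-i(\theta_n+\pi\alpha)}\sigma_i^+\sigma_j^++{\rm H.c.},
\]
it consists of a static exchange and a pair pump whose phase is stepped once per cycle. Systematic errors that depend analytically on the pump phase are covered by Theorem~\ref{thm:qubit}, but stochastic noise is not. The construction extends to $q$-level sites with the same exponent, so one corner can store any fixed number of qubits with two tones. We have not optimized the constants. Finally, the perturbations in Theorem~\ref{thm:limit} contain many-spin terms of exponentially small amplitude. Whether strictly few-body perturbations allow longer lifetimes is not settled here.

\begin{thebibliography}{99}
\bibitem{Khemani} V. Khemani, A. Lazarides, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. \textbf{116}, 250401 (2016).
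\bibitem{ElseFTC} D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. Lett. \textbf{117}, 090402 (2016).
\bibitem{Abanin} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. \textbf{354}, 809 (2017).
\bibitem{ElsePre} D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. X \textbf{7}, 011026 (2017).
\bibitem{Kemp17} J. Kemp, N. Y. Yao, C. R. Laumann, and P. Fendley, J. Stat. Mech. (2017) 063105.
\bibitem{ElseSZM} D. V. Else, P. Fendley, J. Kemp, and C. Nayak, Phys. Rev. X \textbf{7}, 041062 (2017).
\bibitem{Kemp20} J. Kemp, N. Y. Yao, and C. R. Laumann, Phys. Rev. Lett. \textbf{125}, 200506 (2020).
\bibitem{Jin} F. Jin \emph{et al.}, Nature \textbf{645}, 626 (2025).
\bibitem{Jiang} S. Jiang, D. Yuan, W. Jiang, D.-L. Deng, and F. Machado, \emph{Prethermal Time-Crystalline Corner Modes}, arXiv:2406.01686.
\bibitem{Koor} K. Koor, R. W. Bomantara, and L. C. Kwek, arXiv:2206.06660.
\bibitem{Mi} X. Mi \emph{et al.}, Science \textbf{378}, 785 (2022).
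\bibitem{Shinjo} K. Shinjo, K. Seki, and S. Yunoki, arXiv:2510.13577.
\bibitem{Friedman} A. J. Friedman, B. Ware, R. Vasseur, and A. C. Potter, Phys. Rev. B \textbf{105}, 115117 (2022).
\bibitem{Dumitrescu} P. T. Dumitrescu \emph{et al.}, Nature \textbf{607}, 463 (2022).
\bibitem{ElseQP} D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X \textbf{10}, 021032 (2020).
\bibitem{pump} C. W. von Keyserlingk and S. L. Sondhi, Phys. Rev. B \textbf{93}, 245145 (2016); D. V. Else and C. Nayak, Phys. Rev. B \textbf{93}, 201103 (2016); A. C. Potter, T. Morimoto, and A. Vishwanath, Phys. Rev. X \textbf{6}, 041001 (2016).
\bibitem{DRV} W. De Roeck and V. Verreet, arXiv:1911.01998; M. Gallone and B. Langella, J. Stat. Phys. \textbf{191}, 100 (2024).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}
{\large\bf Supplementary Materials:\\ Symmetry-Free Time-Crystalline Corner Qubits with Optimal Lifetime}
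\end{center}

Throughout, $\propto$ means equality up to a phase. The constants $c,C$ may change from line to line.

\section{Lattices and their corners}

The $d$-dimensional checkerboard has blue sites $x\in\prod_{j=1}^d\{1,\dots,L_j\}$ and red sites $x+(\frac12,\dots,\frac12)$, with all $L_j\ge2$. Two sites are neighbors if they differ by $(\pm\frac12,\dots,\pm\frac12)$. The degree of a site is a product of $d$ factors, each equal to one or two. For a blue site the $j$th factor is one exactly when $x_j=1$, and for a red site exactly when $x_j=L_j$. The only sites of odd degree are therefore a blue corner $v_b$ and the opposite red corner $v_r$, and $L\ge3$. For $d=2$ this is the lattice of Ref.~\cite{Jiang}. Another example is a hexagonal flake of the triangular lattice, whose degrees are six in the bulk, four on the edges, and three at the six corners.

On the checkerboard, let $\Pi_r$ and $\Pi_b$ be the products of $K_i$ over the red and blue sites other than the corners. In the product of \emph{all} red stabilizers, each blue $\sigma_j^z$ appears once for every neighbor of $j$. That product is therefore $G_r\sigma^z_{v_b}$. The same holds with the colors exchanged, so
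\begin{equation}
\Pi_rG_r=\sigma^z_{v_b}K_{v_r},\qquad \Pi_bG_b=K_{v_b}\sigma^z_{v_r}.
\label{eq:parity}
\end{equation}
Every stabilizer away from the corners commutes with $G_r$, $G_b$, and the corner operators $\sigma^z_v,K_v$. Each corner operator anticommutes with $G=G_rG_b$.

\section{Dynamics in the rotating frame}

We call an expansion of the form~\eqref{eq:V} an \emph{interaction}. The next lemma turns a twisted time translation into a local conservation law. Its first three steps follow the averaging method of Refs.~\cite{Abanin,ElsePre,ElseQP,DRV}. We give them in full because we need the exact exponent $1/p$, an $O(\lambda)$ dressing, and discontinuous time dependence. The idea of splitting a conserved parity into its boundary factors comes from Ref.~\cite{ElseSZM}.

\begin{lemma}\label{lem:main}
Let $W$ be a Hermitian interaction with $\|W\|_\kappa\le\lambda$. Assume either Eq.~\eqref{eq:dio}, or that $W$ is periodic, in which case set $p=1$. Let $g$ be a product of single-site unitaries with $g^q\propto1$ for some integer $q\geq1$, and suppose that
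\begin{equation}
W(t+s,\theta+\varphi)=g^\dagger W(t,\theta)g
\label{eq:cov}
\end{equation}
for some $s,\varphi$. Suppose that $g=QQ'$, where the unitary $Q$ acts on at most two sites and $Q'$ acts at distance at least $\ell\ge1$ from them. Then for $\lambda\le\lambda_0$ the propagator $\tilde U$ of $W$ satisfies
\[
\|[\tilde U(t),Q]\|\le C\lambda\big[1+t\big(e^{-c\lambda^{-1/p}}+e^{-\kappa\ell/2}\big)\big]
\]
for all $t\ge0$ and $\theta$. The constants $\lambda_0,c,C$ depend only on $\kappa,\gamma,p$.
\end{lemma}

\begin{proof}
\emph{Step 1: commutators.} Define $\|A\|^\infty_\mu$ as in Eq.~\eqref{eq:norm}, with $\sup_t$ in place of the integral. Assign the commutator of $A_{S_1,k_1}$ and $B_{S_2,k_2}$ to $(S_1\cup S_2,k_1+k_2)$. It vanishes unless the two sets overlap.

A given site of the union lies in $S_1$ or in $S_2$. In the first case, the weighted sum over all $S_2$ that meet $S_1$ is at most $|S_1|\|B\|_\mu$, and $|S_1|e^{-\delta|S_1|}\le1/(e\delta)$. The second case is symmetric. Hence
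\[
\|[A,B]\|_{\mu-\delta}\le\frac{4}{e\delta}\|A\|^\infty_\mu\|B\|_\mu .
\]
Applying this $m$ times with loss $\delta/m$, and using $m!\ge(m/e)^m$, gives
\begin{equation}
\frac1{m!}\|\mathrm{ad}_A^mB\|_{\mu-\delta}\le\Big(\frac{4\|A\|^\infty_\mu}{\delta}\Big)^m\|B\|_\mu .
\label{eq:ad}
\end{equation}

\emph{Step 2: one averaging step.} For an interaction $E$, let $\bar E=\sum_S\int_0^1E_{S,0}(t)\,dt$ and define
\begin{equation}
A_{S,0}(t)=\int_0^1\big(\tfrac12-u\big)E_{S,0}(t-u)\,du,\qquad
A_{S,k}(t)=\frac{\int_0^1E_{S,k}(t-u)\,du}{1-e^{-2\pi ik\alpha}}\quad(k\ne0).
\label{eq:A}
\end{equation}
Then $A$ is an interaction, it is Hermitian if $E$ is, and differentiation gives $\partial_tA=E-\bar E$. By Eq.~\eqref{eq:dio} and $|k|^{p-1}e^{-\delta|k|}\le C\delta^{1-p}$, there is a constant $\beta=\beta(\kappa,\gamma,p)$ such that
\begin{equation}
\|A\|^\infty_{\mu-\delta}\le\beta\,\delta^{1-p}\|E\|_\mu\qquad(0<\delta<\mu\le\kappa).
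\label{eq:Abound}
\end{equation}
In the periodic case only $k=0$ occurs, and this holds with $p=1$.

Suppose that the Hamiltonian is $D+E$ with $D$ static. Writing the state as $\psi=e^{-iA}\psi'$ gives the new Hamiltonian
\[
e^{iA}(D+E)e^{-iA}-\int_0^1e^{iuA}(\partial_tA)e^{-iuA}\,du=D'+E',
\]
where
\begin{equation}
D'=D+\bar E,\qquad
E'=\sum_{m\ge1}\frac{i^m}{m!}\,\mathrm{ad}_A^m\Big(D'+\frac{m}{m+1}(E-\bar E)\Big).
\label{eq:step}
\end{equation}
The operations in Eq.~\eqref{eq:A} commute with shifts of $t$ and $\theta$, and with conjugation by $g$. Thus if $D$ and $E$ satisfy Eq.~\eqref{eq:cov} as operator-valued functions, so do $\bar E$, $A$, $D'$, and $E'$. For the static operator $D'$ this means $[D',g]=0$.

\emph{Step 3: iteration.} Start from $D_0=0$, $E_0=W$, $\kappa_0=\kappa$, and iterate Step 2 with $\kappa_{j+1}=\kappa_j-2\delta_j$. We choose
\[
\delta_0=\frac\kappa8,\qquad \delta_1=\dots=\delta_r=\delta=(64\beta\lambda)^{1/p},\qquad r=\Big\lfloor\frac{\kappa}{8\delta}\Big\rfloor ,
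\]
and take $\lambda_0$ small enough that $\delta\le\delta_0$. Then $\kappa_{r+1}\ge\kappa/2$.

Put $\varepsilon_j=\|E_j\|_{\kappa_j}$, and assume inductively that $\varepsilon_i\le2^{-i}\lambda$ for $i\le j$. Both $\|D_{j+1}\|_{\kappa_j}$ and $\|E_j-\bar E_j\|_{\kappa_j}$ are then at most $2\lambda$. By Eq.~\eqref{eq:Abound},
\[
x_j:=\frac{4\|A_j\|^\infty_{\kappa_j-\delta_j}}{\delta_j}\le4\beta\varepsilon_j\delta_j^{-p}\le\frac1{16}.
\]
Equations~\eqref{eq:ad} and \eqref{eq:step} now give
\[
\varepsilon_{j+1}\le2x_j\cdot4\lambda\le32\beta\lambda\,\delta_j^{-p}\varepsilon_j\le\varepsilon_j/2,
\]
which closes the induction. The final operators $D=D_{r+1}$ and $E=E_{r+1}$ obey
\[
[D,g]=0,\qquad\|D\|_{\kappa/2}\le2\lambda,\qquad\|E\|_{\kappa/2}\le2^{-r-1}\lambda\le\lambda e^{-c\lambda^{-1/p}} .
\]
The step $j=0$ gives the stronger bound $\varepsilon_1\le C\lambda^2$. Therefore
\[
\sum_{j=0}^r\|A_j\|^\infty_{\kappa/2}\le\beta\delta_0^{1-p}\lambda+2\beta\delta^{1-p}\varepsilon_1\le C\lambda .
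\]
With $Y=e^{-iA_0}\cdots e^{-iA_r}$ we have $\tilde U(t)=Y(t)U_*(t)Y(0)^\dagger$, where $U_*$ is generated by $D+E$. Since $Q$ acts on at most two sites,
\begin{equation}
\|[Y(t),Q]\|\le\sum_j\|[A_j(t),Q]\|\le C\lambda .
\label{eq:Y}
\end{equation}

\emph{Step 4: splitting the symmetry.} Because $[D,g]=0$, we may replace each term $D_S$ by $q^{-1}\sum_{j=0}^{q-1}g^{-j}D_Sg^j$ without changing $D$. The new term commutes with $g$, still acts on $S$, and has no larger norm.

If $S$ misses the support of $Q$, this term commutes with $Q$. If $S$ misses the support of $Q'$, it commutes with $Q'$ and $g$, and hence again with $Q$. Every other connected $S$ has more than $\ell$ sites. It follows that $\|[D,Q]\|\le8\lambda e^{-\kappa\ell/2}$, and
\[
\|[U_*(t),Q]\|\le\int_0^t\|[D+E(u),Q]\|\,du\le8\lambda t\,e^{-\kappa\ell/2}+4\lambda(t+1)e^{-c\lambda^{-1/p}} .
\]
Adding Eq.~\eqref{eq:Y} at times $0$ and $t$ proves the lemma.
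\end{proof}

\section{The frame transformations}

We first check that our frames preserve locality. A \emph{layer} is a unitary $\exp(-i\sum_jh_j)$ whose terms commute, have supports of diameter at most two, and are bounded in number at each site. The terms may depend on $t$. They are either independent of $\theta$, or of the form $\chi h_j'$ with $\chi=\theta/q$, where the eigenvalue differences of $h_j'$ are bounded integers.

\begin{lemma}\label{lem:frame}
Fix an integer $q\ge1$. Suppose that for $0\le t<q$ the unitary $F(t,\theta)$ is, up to a phase, a product of a bounded number of layers. Suppose that $W=F^\dagger VF$ satisfies $W(t+q,\theta)=W(t,\theta+2\pi q\alpha)$. Then, in the variables $t/q$ and $\chi=\theta/q$, the Hamiltonian $qW$ is an interaction with the same $\alpha$, and $\|qW\|_{\kappa'}\le C\|V\|_\kappa$. The constants $\kappa',C>0$ depend only on $\kappa,\Delta,q$ and the bounds on the layers.
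\end{lemma}

\begin{proof}
When a layer conjugates an operator on $S$, only the terms that meet $S$ contribute. Hence $F^\dagger V_{S,k}F$ acts on a connected neighborhood $S^+$ of $S$ of bounded radius, with $|S^+|\le C_1|S|$. It is a trigonometric polynomial in $\chi$ of degree at most $C_1|S|$, and each Fourier coefficient has norm at most $\|V_{S,k}(t)\|$. Since $e^{ik\theta}=e^{iqk\chi}$, the total weight of this term in the new norm is at most
\[
(2C_1|S|+1)\,e^{\kappa'(2C_1|S|+q|k|)}\le Ce^{\kappa(|S|+|k|)}
\]
for small enough $\kappa'$. A given site lies in $S^+$ only if $S$ contains one of a bounded number of nearby sites. Summing gives the bound. The assumed relation extends the expansion from $0\le t<q$ to all times.
\end{proof}

In each application below, $F(t)=U_0(t)F(0)$. The full propagator is then $U(t)=F(t)\tilde U(t)F(0)^\dagger$, with $\tilde U$ generated by $W$.

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
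Equation~\eqref{eq:cycle} follows from $\sigma^\phi=e^{-i\phi\sigma^z}\sigma^x$ and $g_xR(\theta)^\dagger=R(\theta)g_x$. Take $F(t,\theta)=U_0(t,\theta)R(\theta)$. The propagator $U_0$ is $2\pi$-periodic in $\theta$ and obeys $U_0(t+1,\theta)=U_0(t,\theta+2\pi\alpha)U_0(1,\theta)$. Together with Eq.~\eqref{eq:cycle} and $R(2\pi)\propto g_z$, this gives
\[
F(t+1,\theta)\propto F(t,\theta+2\pi\alpha)g_x,\qquad F(t,\theta+2\pi)\propto F(t,\theta)g_z .
\]
Since $V(t+1,\theta)=V(t,\theta+2\pi\alpha)$, Eq.~\eqref{eq:twist} follows.

For $n\le t<n+1$ we have $F\propto e^{-i(t-n)H_0}R(\theta_n)g_x^n$. The first factor is a $\sigma^x\sigma^x$ layer conjugated by a global $z$ rotation through $\phi_n=\theta/2+\pi\alpha(n+\frac12)$. Lemma~\ref{lem:frame} therefore applies with $q=2$.

Apply Lemma~\ref{lem:main} with $(g,Q)=(g_x,\sigma^x_v)$ and $(g_z,\sigma_v^z)$, and $\ell=L$. This bounds $\|[\tilde U(n),\sigma_v^a]\|$ by $\mathcal E_p(n)$ for $a=x,z$. The case $a=y$ follows from $\sigma^y=i\sigma^x\sigma^z$. Equation~\eqref{eq:main} now follows from
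\[
U(n)^\dagger\Sigma^a(\theta_n)U(n)=s_a^nR(\theta)\,\tilde U(n)^\dagger\sigma_v^a\tilde U(n)\,R(\theta)^\dagger .
\]

For Eq.~\eqref{eq:bulk}, let $u_0(t)$ be the ideal propagator from time $n$ to time $t$. By Eq.~\eqref{eq:cycle}, $u_0(n+1)$ commutes with $O$. The interaction picture then gives
\[
\|O(n+1)-O(n)\|\le\int_n^{n+1}\|[V(t,\theta),u_0(t)Ou_0(t)^\dagger]\|\,dt .
\]
The operator $u_0Ou_0^\dagger$ acts on at most $(\Delta+1)|\Gamma|$ sites, so the integral is at most $2(\Delta+1)|\Gamma|\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
(a) Here $U_0(1)\propto e^{-i\frac\pi4\sum\sigma_i^z\sigma_j^z}G$, with $G=\prod_i\sigma_i^x$. The two factors commute, so
\[
U_0(2)\propto\prod_{\langle ij\rangle}\sigma_i^z\sigma_j^z=g_z .
\]
With $F=U_0$ we get $W(t+2)=g_zW(t)g_z$. Thus $W$ is independent of $\theta$ and has period four. Apply Lemma~\ref{lem:frame} with $q=4$, and Lemma~\ref{lem:main} with $p=1$ and $Q=\sigma_v^z$. The claim follows from $U_0(n)^\dagger\sigma_v^zU_0(n)=(-1)^n\sigma_v^z$.

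(b) Put $B(\theta)=e^{-i\theta N_b/4}$. Then $U_0(1)\propto B(2\pi\alpha)\Pi_rG$ and $B(2\pi)\propto\Pi_b$, and all these factors commute. The frame $F(t,\theta)=U_0(t)B(\theta)$ obeys
\[
F(t+1,\theta)\propto F(t,\theta+2\pi\alpha)\Pi_rG,\qquad F(t,\theta+2\pi)\propto F(t,\theta)\Pi_b .
\]
Both $F$ and $V$ commute with $G_b$, so $W$ does too. We may therefore multiply each twist by $G_b$. This gives Eq.~\eqref{eq:twist} with $g_x,g_z$ replaced by $\Pi_rG_r,\Pi_bG_b$.

By Eq.~\eqref{eq:parity}, these Pauli strings split into the four corner operators, with $\ell\ge L-2$. Apply Lemma~\ref{lem:frame} with $q=2$ and Lemma~\ref{lem:main} at $\theta=0$. The claim follows because $U_0(n)^\dagger QU_0(n)=(-1)^nQ$ for each corner operator.
\end{proof}

Reference~\cite{Jiang} also includes a corner stabilizer that is not small. A term $JK_{v_b}$ of any size in $H_{\rm int}$ conjugates $U_0(1)$ by $e^{-iJK_{v_b}/4}$, because $K_{v_b}$ anticommutes with $G$. With $F=U_0e^{-iJK_{v_b}/4}B(\theta)$, the same proof gives part (b) for the rotated operators $e^{-iJK_{v_b}/4}Qe^{iJK_{v_b}/4}$.

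\medskip
\emph{Sites with $q$ levels.} Let $X|j\rangle=|j+1\bmod q\rangle$ and $\hat N|j\rangle=j|j\rangle$ for $0\le j<q$. Orient the bonds so that out-degree minus in-degree, $d_v$, is $\pm1$ at the corners and zero elsewhere. Such an orientation is obtained by pairing the corners with auxiliary bonds and following an Euler tour. For each oriented bond choose a Hermitian function $h_{ij}$ of $X_iX_j^\dagger$ with $e^{-ih_{ij}}=X_iX_j^\dagger$. In cycle $n$ apply
\[
H_0=e^{-i\theta_n\sum_i\hat N_i/q}\Big(\sum_{\langle ij\rangle}h_{ij}\Big)e^{i\theta_n\sum_i\hat N_i/q}.
\]
This is $2\pi$-periodic in $\theta$, since a $2\pi$ shift multiplies every $X_i$ by the same phase. With $R(\theta)=\prod_{v\in\mathcal C}e^{-i\theta\hat N_v/q}$, one cycle equals
\[
R(\theta_{n+1})\,g_1\,R(\theta_n)^\dagger,\qquad g_1=R(-2\pi\alpha)\prod_{v\in\mathcal C}X_v^{d_v}.
\]
The second twist is $g_2=R(2\pi)$. At a corner, the factor $Q_1$ of $g_1$ is a cyclic shift with phases, and the factor $Q_2$ of $g_2$ is the clock matrix. Both have scalar $q$th powers, and the products $Q_1^jQ_2^l$ form an orthogonal basis of operators. The proof of Theorem~\ref{thm:qubit} therefore gives
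\[
\|U(n)^\dagger OU(n)-U_0(n)^\dagger OU_0(n)\|\le\|O\|\,\mathcal E_p(n)
\]
for every operator $O$ on the $q$ levels of a corner, with constants that also depend on $q$.

\section{Perturbations that melt the corner modes}

The perturbations below consist of kicks at the end of each cycle. A $\theta$-independent kick $e^{-i\epsilon B}$ on a connected set $S$ contributes $|\epsilon|\,\|B\|e^{\kappa|S|}$ to Eq.~\eqref{eq:norm}.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(a)]
\emph{Step 1: a resonant kick destroys the qubit.} Fix a component $a$ and an integer $N\ge1$, and put $\epsilon=\pi/(2N)$. Suppose that at each time $n$ the spins receive the kick
\begin{equation}
\exp[-i\epsilon s_a^n\Sigma^a(\theta_n)] .
\label{eq:kick}
\end{equation}
We claim that the lifetime is at most $N$, either with these kicks or with $V=0$.

Assume the contrary, and abbreviate $\Sigma^a=\Sigma^a(\theta)$. The kicked evolution is $U_0(N)Y$, where
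\[
Y=e^{-i\epsilon B_N}\cdots e^{-i\epsilon B_1},\qquad B_n=s_a^nU_0(n)^\dagger\Sigma^a(\theta_n)U_0(n).
\]
The assumption for $V=0$ gives $\|B_n-\Sigma^a\|\le1/3$, so $\|Y-e^{-i\pi\Sigma^a/2}\|\le\pi/6$. For $a'\ne a$ this implies
\[
\|Y^\dagger\Sigma^{a'}Y+\Sigma^{a'}\|\le\pi/3 .
\]
The two assumptions at time $N$ together give $\|Y^\dagger\Sigma^{a'}Y-\Sigma^{a'}\|\le2/3$. Hence $2\le(2+\pi)/3$, which is false.

If $m=1$, some $s_a$ equals $+1$ because $s_xs_ys_z=1$. The kick~\eqref{eq:kick} is then periodic, and it is admissible once $\epsilon\le\lambda e^{-\kappa|\Gamma|}$. This gives $N\le C/\lambda$.

\emph{Step 2: a near resonance exists.} For general $m$, label $\Sigma^a$ by $w_a=(l_a,k_a)\in\{0,1\}\times\{0,1\}^{m-1}$. Here $s_a=(-1)^{l_a}$, and $k_a$ lists the parities of $\Sigma^a$ under the $2\pi$ shifts. The Pauli algebra and $s_xs_ys_z=1$ give $w_y\equiv w_x+w_z\pmod2$.

Put $\nu_a=\pi(l_a+k_a\cdot\alpha)$. By Dirichlet's theorem, for every integer $M\ge1$ there are coprime integers $j_x,j_z$ of size at most $2M$ with
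\[
|j_x\nu_x+j_z\nu_z|\le\max(|\nu_x|,|\nu_z|)/M .
\]
They are not both even. Hence $(l,k)=j_xw_x+j_zw_z$ is congruent modulo two to $w_a$ for some $a$. For this $a$, the operator $e^{ik\cdot\theta/2}\Sigma^a(\theta)$ is $2\pi$-periodic. With $\nu=\pi(l+k\cdot\alpha)$ we have
\begin{equation}
e^{ik\cdot\theta_n/2}=s_a^n\,e^{i\nu n}e^{ik\cdot\theta/2},\qquad|\nu|\le C/M,\qquad|k|\le CM .
\label{eq:near}
\end{equation}

\emph{Step 3: spectators absorb the detuning.} Take $J=1+\lfloor2e^\kappa|\nu|/\lambda\rfloor$ spectator qubits on distinct sites of a connected set $S\supseteq\Gamma$ with $|S|\le|\Gamma|+J$. In every cycle, kick each of them by $\exp(-i\nu|1\rangle\langle1|/J)$. This costs at most $\lambda/2$ in norm. Next, with $\tau=|0\cdots0\rangle\langle1\cdots1|$, apply the kick generated by
\[
\epsilon\,\Sigma^a(\theta_n)\otimes\big(e^{ik\cdot\theta_n/2}\tau+{\rm H.c.}\big).
\]
This is a $2\pi$-periodic trigonometric polynomial in $\theta_n$, so it is an $m$-tone perturbation. Its norm is at most $C\epsilon\,e^{\kappa(|\Gamma|+J+|k|/2)}$. For $M=\lceil\lambda^{-1/2}\rceil$, both $J$ and $|k|$ are $O(\lambda^{-1/2})$. The norm is therefore at most $\lambda/2$ for some $N\le\exp(C\lambda^{-1/2})$.

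In the interaction picture of the spectator kicks, $\tau$ becomes $e^{-i\nu n}\tau$. By Eq.~\eqref{eq:near}, the generator becomes
\[
\epsilon s_a^n\Sigma^a(\theta_n)\otimes\big(e^{ik\cdot\theta/2}\tau+{\rm H.c.}\big).
\]
The second factor does not depend on $n$ and has an eigenvector with eigenvalue one. With the spectators in that state, the spins receive exactly the kicks~\eqref{eq:kick}. Restricting to one spectator state cannot increase an operator norm, so Step 1 completes the proof.
\end{proof}

A full cycle of the drive~\eqref{eq:drive} acts trivially away from the corners. If $L>J$, the $J$ qubits in Step 3 can therefore be ordinary lattice spins near the corner. For this drive the upper bound needs no spectators.

\begin{proof}[Proof of Theorem~\ref{thm:limit}(b)]
\emph{Step 1: a counter.} Let $n_s=\lceil6\kappa\rceil$ and $\eta=\lambda e^{-\kappa}/(2n_s)$. For $j=1,\dots,r$, encode a bit $b_j$ in $J_j=\lceil2\pi2^{-j}/\eta\rceil$ spectators as $|b_j\cdots b_j\rangle$. In every cycle, kick each of these spectators by $\exp(-2\pi i\,2^{-j}|1\rangle\langle1|/J_j)$. This costs at most $n_s\eta e^\kappa=\lambda/2$ in norm.

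On the code space the combined kick has eigenvalues $\exp(-2\pi i\sum_j2^{-j}b_j)$. These are all the $N$th roots of unity, with $N=2^r$, each occurring once. In the Fourier basis the kick is therefore a cyclic shift $|n\rangle\to|n+1\bmod N\rangle$. The counter uses at most $2\pi/\eta+r$ spectators, so it fits in a connected set $S\supseteq\Gamma$ with
\[
|S|\le|\Gamma|+4\pi e^\kappa/\lambda+r/n_s .
\]

Let $B_1,\dots,B_N$ be signed Pauli strings on $\Gamma$. After each shift, apply the fixed kick
\[
\exp\Big(-i\epsilon\sum_{n=1}^NB_n\otimes|n\rangle\langle n|\Big),\qquad\epsilon=\frac\lambda2e^{-\kappa|S|}.
\]
The whole perturbation is periodic and has norm at most $\lambda$. If the counter starts in $|0\rangle$, the spins receive $e^{-i\epsilon B_n}$ at time $n$. Since $2\kappa/n_s\le1/3$ and $\ln2>2/3$, we have $N\epsilon^2\ge e^{r/3-C/\lambda}$. We can thus choose $r=O(1/\lambda)$ so that $N\epsilon^2\ge2$. Then $N\le e^{C/\lambda}$ and $|S|\le C/\lambda$.

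\emph{Step 2: some sequence of kicks erases the observable.} Draw the $B_n$ independently and uniformly from all signed Pauli strings on $\Gamma$, including $\pm1$. Let $\mathcal P$ be the Hilbert--Schmidt projection onto operators that act trivially on $\Gamma$. The averaged kick is the map
\[
\Phi=\mathcal P+\cos^2\!\epsilon\,(1-\mathcal P).
\]
Let $u_n$ be the drive unitary in the $n$th cycle. Set $\rho_0=O_0$ and $\rho_n=\Phi(u_n\rho_{n-1}u_n^\dagger)$. The averaged correlation is $\bar{\mathcal A}_n=\operatorname{tr}(O_n\rho_n)$.

Write $\|\cdot\|_2$ for the normalized Hilbert--Schmidt norm. Since $\mathcal PO_n=0$, we have $|\bar{\mathcal A}_n|\le\|(1-\mathcal P)\rho_n\|_2$. Unitary conjugation preserves this norm, so
\[
\|\rho_{n-1}\|_2^2-\|\rho_n\|_2^2=(\cos^{-4}\!\epsilon-1)\,\|(1-\mathcal P)\rho_n\|_2^2\ge2\epsilon^2\bar{\mathcal A}_n^2 .
\]
Summing over $n$ and using $\|\rho_0\|_2=1$ gives
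\[
\frac1N\sum_{n=1}^N\bar{\mathcal A}_n^2\le\frac1{2N\epsilon^2}\le\frac14 .
\]
Hence $\bar{\mathcal A}_n\le1/2$ for some $n\le N$. At that time, at least one sequence $B_1,\dots,B_N$ has correlation at most $1/2$. This sequence defines the required perturbation.
\end{proof}

\end{document}
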